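\documentclass[11pt,notitlepage,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{{\Large\textbf{On the Blow-up Point of a Nearly Critical Biharmonic Equation: a Short Proof}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
We consider positive solutions of $\Delta^2u=u^{\frac{n+4}{n-4}-\e}$ with $u=\Delta u=0$ on the boundary of a smooth bounded domain of $\R^n$, $n\ge5$. A theorem of Ben Ayed and El Mehdi states that, if their Sobolev quotient tends to the best constant as $\e\to0$, they concentrate at an interior critical point of the Robin function, at an explicit rate. We give a short proof, valid in all dimensions at once. Concentration at the boundary is excluded by Hopf's lemma and one integration by parts over the whole domain. No expansion around the bubble and no boundary asymptotics of the Robin function are needed.

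}

\section{Introduction and Results}

Let $\Om\subset\R^n$, $n\ge5$, be a smooth bounded domain and let $p=(n+4)/(n-4)$. For small $\e>0$ we study classical solutions of the Navier problem
$$
(P_{-\e})\qquad
\left\{\begin{array}{ll}
\Delta^2u=u^{p-\e},\quad u>0 &\mbox{in }\Om,\\
u=\Delta u=0 &\mbox{on }\pa\Om .
\end{array}\right.
$$
For the second order analogue, the blow-up of least energy solutions was described by Han \cite{H} and Rey \cite{R}. Chou and Geng \cite{CG} treated $(P_{-\e})$ on convex domains, where moving planes keep the maximum point away from $\pa\Om$; see also Geng \cite{Ge}. Ben Ayed and El Mehdi \cite{BE} covered arbitrary domains for $n\ge6$, by expanding the equation around a projected bubble. El Mehdi \cite{E} reached $n=5$ with finer expansions.

Choi \cite{C} and Choi and Kim \cite{CK} later extended the work of Guerra \cite{Gu} on the Lane--Emden system, which includes $(P_{-\e})$, to nonconvex domains. They use a Pohozaev identity on small spheres around the maximum point, an argument which \cite{CK} describes as close to that of \cite{Ge}. In \cite{BE,C,CK}, boundary concentration is excluded by comparing a precise expansion of the solution with the growth of the gradient of the Robin function near $\pa\Om$. Our purpose is to prove the blow-up theorem of \cite{BE} without either of these ingredients.

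We first fix the notation. Put $d(x)=\mathrm{dist}(x,\pa\Om)$ and $\gamma^{-1}=2(n-2)(n-4)|S^{n-1}|$, so that $\gamma|x|^{4-n}$ is the fundamental solution of $\Delta^2$. Let $\gamma G$ be the Green function of $\Delta^2$ in $\Om$ under the Navier condition. Its regular part and the Robin function are
$$
H(x,y)=|x-y|^{4-n}-G(x,y),\qquad \varphi(x)=H(x,x).
$$
The function $H$ is symmetric and smooth in $\Om\times\Om$. For $a\in\R^n$ and $\la>0$, the bubble
$$
\delta_{a,\la}(x)=c_0\Big(\frac{\la}{1+\la^2|x-a|^2}\Big)^{\frac{n-4}2},\qquad
c_0=[(n-4)(n-2)n(n+2)]^{\frac{n-4}8},
$$
solves $\Delta^2\delta_{a,\la}=\delta_{a,\la}^p$ in $\R^n$. We write $P\delta_{a,\la}$ for the solution of $\Delta^2u=\delta_{a,\la}^p$ in $\Om$ with $u=\Delta u=0$ on $\pa\Om$. We set $\|u\|^2=\int_\Om|\Delta u|^2$ and denote by $|\cdot|_s$ the norm of $L^s(\R^n)$, functions on $\Om$ being extended by zero. Finally, $S$ is the best constant in the inequality $S|u|_{p+1}^2\le\int_{\R^n}|\Delta u|^2$ on $\R^n$.

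\begin{thm}\label{main}
Let $n\ge5$ and let $u_\e$ be solutions of $(P_{-\e})$ such that
$$
\|u_\e\|^2\,|u_\e|_{p+1-\e}^{-2}\to S\quad\mbox{as }\e\to0.\leqno{(H)}
$$
Let $a_\e$ be a maximum point of $u_\e$. Then there are $\la_\e>0$ such that
$$
u_\e=P\delta_{a_\e,\la_\e}+v_\e,\qquad \|v_\e\|\to0,\qquad \la_\e d(a_\e)\to\infty .
$$
Along a subsequence, $a_\e$ tends to a critical point $x_0\in\Om$ of $\varphi$, and
$$
\e\,|u_\e|_\infty^2\to\frac{c_1c_0^2}{c_2}\,\varphi(x_0),
$$
where
$$
c_1=c_0^{p+1}\int_{\R^n}\frac{dx}{(1+|x|^2)^{\frac{n+4}2}},\qquad
c_2=\frac{n-4}2\,c_0^{p+1}\int_{\R^n}\frac{(|x|^2-1)\log(1+|x|^2)}{(1+|x|^2)^{n+1}}\,dx .
$$
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{BE}, with the coefficient $\alpha_\e$ of $P\delta_{a_\e,\la_\e}$ taken equal to $1$, together with the case $n=5$ of \cite{E}. We have corrected two misprints in the arXiv version of \cite{BE}. The factor $2$ in $\gamma^{-1}$ is missing there, and the statement has the negative number $-2c_2$ in place of $c_2$. Our $c_2$ is the constant computed in the proof of \cite[Proposition 2.7]{BE}. The existence theorem and the supercritical theorem of \cite{BE} are not discussed here.
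\end{rem}

The main point is the exclusion of the boundary. We use the translation identity of Mitidieri \cite{M} and Van der Vorst \cite{V} on all of $\Om$. It says that the normal $\nu$ has mean zero for the positive measure $|\pa_\nu u_\e||\pa_\nu\Delta u_\e|\,dS$. Hence a fixed fraction of this measure lies far from $a_\e$. After normalization, the total mass is at least $c\,d(a_\e)$, while the mass far from $a_\e$ is at most $Cd(a_\e)^2$. So $d(a_\e)$ cannot be small.

The other steps shorten known arguments. The use of the Hardy--Littlewood--Sobolev inequality and of the comparison with the kernel of $\R^n$ in such problems appears in \cite{C,CK2}. Here the equality case gives the profile and the limits $\la_\e^\e\to1$, $\la_\e d(a_\e)\to\infty$ together, with no Liouville theorem in $\R^n$ or in a half-space. The Kelvin transform as a route to decay comes from \cite{H}; see also \cite{Gu}. We apply it to an integral inequality, and replace the usual Moser or Brezis--Kato iteration by one splitting of the kernel in the manner of Hedberg \cite{He}. The point $x_0$ and the rate come from Pohozaev identities, as in \cite{H,CG}, which we write in integral form.

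\section{Proof of Theorem \ref{main}}

Throughout, $q=p-\e$, the parameter $\e$ is small, and $c,C$ are positive constants independent of $\e$. We set
$$
Th(x)=\gamma\int_{\R^n}|x-y|^{4-n}h(y)\,dy,\qquad \delta=\delta_{0,1}.
$$
The proof rests on two classical results. The first is the sharp Hardy--Littlewood--Sobolev inequality, which is dual to the inequality defining $S$.

\begin{pro}\label{lieb}{\rm\cite{L}}
For $0\le h\in L^{(p+1)/p}(\R^n)$,
$$
\int_{\R^n}h\,Th\le S^{-1}|h|_{(p+1)/p}^2 ,
$$
with equality only if $h$ is a multiple of some $\delta_{a,\la}^p$. Moreover $T\delta^p=\delta$ and $\int_{\R^n}\delta^{p+1}=S^{n/4}$.
\end{pro}

The second concerns the Laplacian. The upper bounds are in \cite[Theorem 3.3]{GW}, and the lower bound is the uniform Hopf lemma \cite[Lemma 3.2]{BC}.

\begin{pro}\label{green}
The Green function $g$ of $-\Delta$ in $\Om$, under the Dirichlet condition, satisfies
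\begin{gather*}
c\,d(x)d(y)\le g(x,y)\le C\,d(y)|x-y|^{1-n},\\
|\nabla_xg(x,y)|\le C\min\{|x-y|^{1-n},\ d(y)|x-y|^{-n}\}.
\end{gather*}
\end{pro}

We have $\gamma G(x,y)=\int_\Om g(x,z)g(z,y)\,dz$, and $g$ lies below the Newtonian kernel, whose convolution with itself is $\gamma|x|^{4-n}$. Since $|\cdot|^{j-n}*|\cdot|^{k-n}=C|\cdot|^{j+k-n}$ for $j,k>0$ with $j+k<n$, it follows that
\begin{gather}
c\,d(x)d(y)\le G(x,y)\le|x-y|^{4-n},\label{G}\\
|\nabla_xG(x,y)|\le C\min\{|x-y|^{3-n},\ d(y)|x-y|^{2-n}\}.\label{dG}
\end{gather}
We shall also use that, for $h\ge0$, $s>0$ and $k\in\{3,4\}$,
\begin{equation}\label{split}
\int_{\R^n}|y-z|^{k-n}h^q(z)\,dz\le Cs^k|h|_\infty^q+Cs^{k-n+\frac n{q+1}}|h|_{q+1}^q .
\end{equation}
The first term bounds the integral over $|z-y|<s$. The second bounds the rest, by H\"older's inequality.

Now let $u_\e$ satisfy $(H)$. Testing the equation with $u_\e$ gives $E_\e:=\int_\Om u_\e^{q+1}=\|u_\e\|^2$. Thus $(H)$ reads $E_\e^{1-2/(q+1)}\to S$, that is, $E_\e\to S^{n/4}$. Define
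$$
\mu_\e=\frac{u_\e(a_\e)}{c_0},\qquad \la_\e=\mu_\e^{\frac{q-1}4},\qquad
\kappa_\e=\la_\e^n\mu_\e^{-q-1}=\mu_\e^{-\frac{\e(n-4)}4},
$$
and $w_\e(y)=\mu_\e^{-1}u_\e(a_\e+y/\la_\e)$ for $y\in\R^n$. From $u_\e=\gamma\int_\Om G(\cdot,y)u_\e^q(y)\,dy$ and \eqref{G} we get
\begin{equation}\label{w}
0\le w_\e\le w_\e(0)=c_0,\qquad w_\e\le Tw_\e^q,\qquad \int_{\R^n}w_\e^{q+1}=\kappa_\e E_\e .
\end{equation}
Since $E_\e\le|\Om|(c_0\mu_\e)^{q+1}$, we have $\mu_\e\ge c$, and so $\limsup\kappa_\e\le1$.

\begin{pro}\label{profile}
As $\e\to0$, $w_\e\to\delta$ locally uniformly in $\R^n$. Moreover $\kappa_\e\to1$, $\la_\e^\e\to1$ and $\la_\e d(a_\e)\to\infty$.
\end{pro}

\begin{pf}
By \eqref{dG} and \eqref{split} with $s=1$,
$$
|\nabla w_\e(y)|\le C\int_{\R^n}|y-z|^{3-n}w_\e^q(z)\,dz\le C\qquad\mbox{in }\la_\e(\Om-a_\e).
$$
As $w_\e$ is continuous and vanishes outside this set, it is uniformly Lipschitz on $\R^n$. Thus any sequence $\e\to0$ has a subsequence along which $w_\e\to W$ locally uniformly and $\kappa_\e\to\kappa\le1$. We have $W(0)=\max W=c_0$, and Fatou's lemma gives
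$$
0<A:=\int_{\R^n}W^{p+1}\le\kappa S^{n/4}.
$$
The second term of \eqref{split} shows that the region $|z-y|>s$ contributes uniformly little to $Tw_\e^q(y)$ when $s$ is large. Hence $W\le TW^p$, and Proposition \ref{lieb} yields
$$
A\le\int_{\R^n}W^p\,TW^p\le S^{-1}A^{1+\frac4n}.
$$
So $A\ge S^{n/4}$. Therefore $\kappa=1$, $A=S^{n/4}$, and equality holds in Proposition \ref{lieb}. It follows that $W$ is a multiple of a bubble. The value of $A$ shows that the multiple is $1$, and $W(0)=\max W=c_0$ gives $W=\delta$.

The limits do not depend on the subsequence, so the whole family converges, and $\la_\e^\e=\kappa_\e^{-(q-1)/(n-4)}\to1$. Finally, $\delta$ is positive, so every fixed ball lies in $\{w_\e>0\}=\la_\e(\Om-a_\e)$ for small $\e$. This means that $\la_\e d(a_\e)\to\infty$.
\end{pf}

\begin{pro}\label{decay}
We have $w_\e(y)\le C(1+|y|)^{4-n}$ in $\R^n$.
\end{pro}

\begin{pf}
Let $y^*=y/|y|^2$ and $h(y)=|y|^{4-n}w_\e(y^*)$. Then $h(y)\le c_0|y|^{4-n}$, and $h$ vanishes for $|y|<(\la_\e\,\mathrm{diam}\,\Om)^{-1}$. So $N=\sup h$ is finite, and it suffices to bound $N$ independently of $\e$. We may assume that $N\ge1$.

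Using $|y^*-z^*|=|y-z|/(|y||z|)$ and $dz^*=|z|^{-2n}dz$, the inequality $w_\e\le Tw_\e^q$ becomes
$$
h\le T\big(|\cdot|^{-\e(n-4)}h^q\big)\le2\,Th^q .
$$
The last step uses the support of $h$ and $\la_\e^\e\to1$. For $0<r<1$ put $B_r=B(0,r)$. The same change of variables, \eqref{w} and Proposition \ref{profile} give
\begin{equation}\label{small}
\int_{B_r}h^{q+1}\le\int_{|y|>1/r}w_\e^{q+1}\ \longrightarrow\ \int_{|y|>1/r}\delta^{p+1}\qquad\mbox{as }\e\to0 .
\end{equation}

Outside $B_r$, the bound $h\le c_0|y|^{4-n}$ controls $h$ in $L^\infty$ and in $L^{q+1}$. By \eqref{split}, this region contributes at most a constant $C_r$ to $Th^q$. To $h1_{B_r}$ we apply \eqref{split} with $k=4$ and $s=\theta N^{-2/(n-4)}$, where $0<\theta<1$. Since $q\le p$ and $s\le1\le N$,
$$
s^4N^q\le\theta^4N,\qquad s^{4-n+\frac n{q+1}}\le s^{\frac{4-n}2}=\theta^{\frac{4-n}2}N .
$$
Consequently, with $C$ independent of $r$ and $\theta$,
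$$
N\le 2C_r+C\Big(\theta^4+\theta^{\frac{4-n}2}|h1_{B_r}|_{q+1}^q\Big)N .
$$
Choose first $\theta$ small and then, by \eqref{small}, $r$ small. The coefficient of $N$ on the right is then at most $1/2$ for all small $\e$, and $N\le4C_r$.
\end{pf}

In particular $w_\e^q\le C(1+|y|)^{-n-3}$. Introduce the mass and the probability density
$$
m_\e=\int_\Om u_\e^q,\qquad \rho_\e=u_\e^q/m_\e .
$$
By dominated convergence, $\kappa_\e\mu_\e m_\e=\int w_\e^q\to\int\delta^p=c_1/c_0$, that is,
\begin{equation}\label{mass}
|u_\e|_\infty\,m_\e\to c_1 .
\end{equation}
Also $\rho_\e(x)\le C\la_\e^n(1+\la_\e|x-a_\e|)^{-n-3}$. As $\la_\e\to\infty$, we get for each fixed $r>0$
\begin{equation}\label{rho}
\int_\Om|x-a_\e|\,\rho_\e(x)\,dx\le\frac C{\la_\e},\qquad
\sup_{|x-a_\e|\ge r}\rho_\e\le\frac{C_r}{\la_\e}.
\end{equation}
We come to the central step.

\begin{pro}\label{interior}
We have $d_\e:=d(a_\e)\ge c$.
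\end{pro}

\begin{pf}
Write $u=u_\e$ and $\zeta=-\Delta u$. Then
\begin{equation}\label{rep}
\frac u{m_\e}=\gamma\int_\Om G(\cdot,y)\rho_\e(y)\,dy,\qquad
\frac\zeta{m_\e}=\int_\Om g(\cdot,y)\rho_\e(y)\,dy .
\end{equation}
With $\nu$ the outer unit normal, the functions $\sigma=-\pa_\nu u/m_\e$ and $\tau=-\pa_\nu\zeta/m_\e$ are therefore nonnegative on $\pa\Om$. The divergence theorem gives $\int_{\pa\Om}\tau=1$. For every $e\in\R^n$,
$$
\mathrm{div}\big(\pa_eu\,\nabla\zeta+\pa_e\zeta\,\nabla u-(\nabla u\cdot\nabla\zeta)\,e\big)
=-\pa_e\Big(\frac{u^{q+1}}{q+1}+\frac{\zeta^2}2\Big).
$$
Integrating over $\Om$ and using $u=\zeta=0$ on $\pa\Om$, we find
\begin{equation}\label{poho}
\int_{\pa\Om}\sigma\tau\,(e\cdot\nu)=0 .
\end{equation}
Fix $r>0$, depending only on $\Om$, such that $\nu(x)\cdot\nu(x')\ge1/2$ whenever $x,x'\in\pa\Om$ and $|x-x'|\le4r$. Let $\Sigma=\{x\in\pa\Om:|x-a_\e|\le2r\}$. If $\Sigma$ is not empty, take $e=\nu(x')$ in \eqref{poho} for some $x'\in\Sigma$. This gives $\int_\Sigma\sigma\tau\le2\int_{\pa\Om\setminus\Sigma}\sigma\tau$. In either case,
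\begin{equation}\label{balance}
\int_{\pa\Om}\sigma\tau\le3\int_{\pa\Om\setminus\Sigma}\sigma\tau .
\end{equation}

Since $d$ is $1$-Lipschitz and $\la_\e d_\e\to\infty$, \eqref{rho} gives
$$
\int_\Om d(y)\rho_\e(y)\,dy=d_\e+O(\la_\e^{-1})=(1+o(1))\,d_\e .
$$
By \eqref{rep} and the lower bound in \eqref{G}, $u(x)/m_\e\ge c\,d_\e\,d(x)$ in $\Om$. Hence $\sigma\ge c\,d_\e$ on all of $\pa\Om$.

Next let $|x-a_\e|>2r$. Differentiate \eqref{rep}, and split the integrals according to whether $|y-a_\e|<r$ or not. In the first region $|x-y|>r$, so Proposition \ref{green}, \eqref{dG} and \eqref{rho} yield
$$
\frac{|\nabla u(x)|+|\nabla\zeta(x)|}{m_\e}
\le C\int_\Om d(y)\rho_\e(y)\,dy+\frac C{\la_\e}\int_\Om|x-y|^{1-n}dy\le Cd_\e .
$$
Hence $\sigma,\tau\le Cd_\e$ on $\pa\Om\setminus\Sigma$. Inserting both bounds in \eqref{balance}, we obtain
$$
c\,d_\e=c\,d_\e\int_{\pa\Om}\tau\le\int_{\pa\Om}\sigma\tau\le3\int_{\pa\Om\setminus\Sigma}\sigma\tau\le Cd_\e^2 ,
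$$
which proves the proposition.
\end{pf}

\begin{pfn}{Theorem \ref{main}}
We already know that $\la_\e d(a_\e)\to\infty$. Put $v_\e=u_\e-P\delta_{a_\e,\la_\e}$ and $F=(u_\e^q-\delta_{a_\e,\la_\e}^p)1_\Om$, so that $v_\e=\gamma\int_\Om G(\cdot,y)F(y)\,dy$. Note that $\mu_\e^q\la_\e^{-(n+4)/2}=\kappa_\e^{-1/2}$. By \eqref{G}, Proposition \ref{lieb} and scaling,
$$
\|v_\e\|^2=\int_\Om Fv_\e\le\int_{\R^n}|F|\,T|F|\le S^{-1}\big|\kappa_\e^{-1/2}w_\e^q-\delta^p\big|_{(p+1)/p}^2 .
$$
The right-hand side tends to $0$ by Propositions \ref{profile} and \ref{decay} and dominated convergence.

By Proposition \ref{interior}, a subsequence of $a_\e$ converges to some $x_0\in\Om$. For a kernel $\Phi$ write
$$
\langle\Phi\rangle_\e=\int_\Om\int_\Om\Phi(x,y)\rho_\e(x)\rho_\e(y)\,dx\,dy .
$$
If $\Phi$ is continuous on $\Om\times\Om$ and $|\Phi|\le C|x-y|^{3-n}$, then
\begin{equation}\label{limit}
\langle\Phi\rangle_\e\to\Phi(x_0,x_0).
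\end{equation}
Indeed, let $B\subset\Om$ be a small ball centered at $x_0$. By \eqref{rho}, $\sup_{\Om\setminus B}\rho_\e\to0$, so $\int_B\rho_\e\to1$. Since $\int_\Om|x-y|^{3-n}dy\le C$, the complement of $B\times B$ contributes at most $C\sup_{\Om\setminus B}\rho_\e$. Shrinking $B$ gives \eqref{limit}. By \eqref{G} and \eqref{dG}, this applies to $H$ and $\nabla_xH$.

For a smooth vector field $X$ on $\R^n$, an integration by parts and \eqref{rep} give
$$
-\frac1{q+1}\int_\Om u_\e^{q+1}\,\mathrm{div}X=\int_\Om u_\e^q\,X\cdot\nabla u_\e
=\gamma m_\e^2\,\langle X(x)\cdot\nabla_xG\rangle_\e .
$$
Insert $G=|x-y|^{4-n}-H$ and symmetrize the singular part in $x$ and $y$. All integrals converge absolutely, and we obtain
\begin{equation}\label{X}
\frac{\int_\Om u_\e^{q+1}\,\mathrm{div}X}{(q+1)\gamma m_\e^2}
=\frac{n-4}2\Big\langle\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{n-2}}\Big\rangle_\e
+\langle X(x)\cdot\nabla_xH\rangle_\e .
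\end{equation}
For constant $X$ this says that $\langle\nabla_xH\rangle_\e=0$. By \eqref{limit} and the symmetry of $H$,
$$
\nabla\varphi(x_0)=2\nabla_xH(x_0,x_0)=0 .
$$
Now take $X(x)=x-x_0$ in \eqref{X}. Since
$$
\langle|x-y|^{4-n}\rangle_\e=\frac{E_\e}{\gamma m_\e^2}+\langle H\rangle_\e
\qquad\mbox{and}\qquad
\frac n{q+1}-\frac{n-4}2=\frac{(n-4)\e}{2(q+1)},
$$
we get, again by \eqref{limit},
$$
\frac{\e E_\e}{(q+1)\gamma m_\e^2}
=\langle H\rangle_\e+\frac2{n-4}\langle(x-x_0)\cdot\nabla_xH\rangle_\e\ \longrightarrow\ \varphi(x_0).
$$
Together with \eqref{mass} and $E_\e\to S^{n/4}$, this shows that
$$
\e\,|u_\e|_\infty^2\to\frac{(p+1)\gamma c_1^2}{S^{n/4}}\,\varphi(x_0).
$$

It remains to identify the constant. Comparing the two sides of $\delta=T\delta^p$ at infinity gives $c_0=\gamma\int\delta^p$, that is, $\gamma c_1=c_0^2$. Next,
$$
\mathrm{div}\frac x{(1+|x|^2)^n}=\frac{n(1-|x|^2)}{(1+|x|^2)^{n+1}} .
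$$
Integrating this identity against $\log(1+|x|^2)$ and against $1$, we find
$$
\int_{\R^n}\frac{(|x|^2-1)\log(1+|x|^2)}{(1+|x|^2)^{n+1}}\,dx
=\frac1n\int_{\R^n}\frac{2|x|^2\,dx}{(1+|x|^2)^{n+1}}
=\frac1n\int_{\R^n}\frac{dx}{(1+|x|^2)^n}.
$$
Thus $c_2=\frac{n-4}{2n}\int\delta^{p+1}=S^{n/4}/(p+1)$, and the limit equals $(c_1c_0^2/c_2)\varphi(x_0)$.
\end{pfn}

\end{document}
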